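\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\textbf{Stationary Ring Solutions of the Keller--Segel Model with Quadratic Diffusion via a Wronskian Identity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the classification, due to Chen, Kong and Wang, of the radial steady states of the Keller--Segel model with quadratic diffusion in a disk. The gradient of the chemical concentration solves a linear equation on the whole disk, across all free boundaries. One Wronskian identity for this equation bounds the number of oscillations of any steady state and locates the free boundaries of the inner and outer rings. It also shows that the rings concentrate when the chemotaxis rate is large. No estimate of Bessel cross-products and no stability theory is needed. We then use the same linear structure to reprove the companion results on non-monotone solutions and free energies.
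\end{abstract}

\section{Introduction and Main Results}
We consider the chemotaxis system
\begin{equation}\label{model}
\begin{cases}
u_t=\nabla\cdot(u\nabla u-\chi u\nabla v),&\mathbf x\in B_0(R),\ t>0,\\
v_t=\Delta v-v+u,&\mathbf x\in B_0(R),\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&\mathbf x\in\partial B_0(R),\ t>0,
\end{cases}
\end{equation}
in the disk $B_0(R)\subset\mathbb R^2$. Here $u$ is the cell density, $v$ the chemical concentration and $\chi>0$ the chemotaxis rate. With $r=|\mathbf x|$ and $\Delta v=v''+v'/r$, the radial steady states of mass $M$ satisfy
\begin{equation}\label{ss}
\begin{cases}
(ru(u-\chi v)')'=0,\quad \Delta v=v-u,\qquad r\in(0,R),\\
u\in C^0([0,R]),\quad v\in C^2([0,R]),\quad u\ge0,\quad v>0,\\
\int_{B_0(R)}u\,d\mathbf x=M,\qquad u'=v'=0\ \text{ at } r=0,R.
\end{cases}
\end{equation}
The flux vanishes, so the first equation means, as in \cite{CKW}, that $u-\chi v$ is constant on each component of $P:=\{u>0\}$. The constants may differ from one component to another.

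\subsection{Keller--Segel Chemotaxis Models}
Models of this kind go back to Keller and Segel \cite{KS}. For linear diffusion, concentrated steady states were obtained variationally by Lin, Ni and Takagi \cite{LNT}, and by global bifurcation in \cite{WXu}. Quadratic diffusion allows $u$ to vanish and makes the stationary problem piecewise linear. This was used to compute steady states on an interval by Natalini, Ribot and Twarogowska \cite{NRT}, and by Carrillo, Chen, Wang, Wang and Zhang \cite{CCWWZ}.

The disk was treated by Chen, Kong and Wang \cite{CKW}, to whom the three theorems below and the explicit formulas are due. Their proof, the only one we know, studies separate transcendental equations for the inner ring, the outer ring and the annulus. It uses quotients of Bessel functions and Schafheitlin's localization of their zeros, and it appeals to the global stability result of \cite{CCWWZ} for small $\chi$.

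We instead differentiate the stationary equation before solving it. Burger, Di Francesco and Franek \cite{BDF} used this idea, together with the Krein--Rutman theorem, for aggregation equations on the line; see Kaib \cite{Kaib} for radial states in $\mathbb R^N$. For (\ref{ss}) it leads to an ordinary differential equation to which Sturm's classical comparison argument applies, whatever the shape of $P$. Our unknown $rv'$ is a cumulative mass, of the kind used by J\"ager and Luckhaus \cite{JL}.

\subsection{Main Results}
Let $j_{n,k}$ be the $k$-th positive zero of the Bessel function $J_n$, and put
\[
\bar u=\bar v=\frac M{\pi R^2},\qquad \chi_k=1+\Big(\frac{j_{1,k}}R\Big)^2,\qquad \omega=\sqrt{\chi-1}\quad(\chi>1).
\]
We call $u$ \emph{compactly supported} if it vanishes on a subinterval of $[0,R]$ of positive length. The main theorem is \cite[Theorem 1.1]{CKW}.

\begin{theorem}\label{thm1}
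Let $R,M>0$ be arbitrary.

(i) If $\chi<\chi_1$, then $(\bar u,\bar v)$ is the only solution of (\ref{ss}). If $\chi\ne\chi_k$ for all $k$, every nonconstant solution has $u$ compactly supported.

(ii) If $\chi=\chi_k$, then (\ref{ss}) has the solutions
\begin{equation}\label{family}
(u^{(k)}_\varepsilon,v^{(k)}_\varepsilon)=(\bar u,\bar v)+\varepsilon(\chi_k,1)J_0\Big(\frac{j_{1,k}r}R\Big),\qquad
-\frac{\bar u}{\chi_k}\le\varepsilon\le\frac{\bar u}{-J_0(j_{1,1})\chi_k}.
\end{equation}
The density is strictly positive, except at $r=0$ for the smallest $\varepsilon$ and at $r=j_{1,1}R/j_{1,k}$ for the largest. Every nonconstant solution whose density is not compactly supported is of this form.

(iii) If $\chi>\chi_1$, there are exactly two nonconstant monotone solutions: the decreasing inner ring $(u^-,v^-)$ and the increasing outer ring $(u^+,v^+)$, given explicitly by (\ref{block})--(\ref{rings}). If $\chi\in(\chi_1,\chi_2)$, there is no other nonconstant solution.

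(iv) As $\chi\to\infty$, we have $u^-\rightharpoonup M\delta_0$ and $u^+\rightharpoonup M\delta_R$, where $\delta_R$ is the uniform probability measure on $\partial B_0(R)$. Moreover $v^\pm$ tend to the corresponding Green's functions,
\[
v^-\to\frac{M}{2\pi}\Big(K_0(r)+\frac{K_1(R)}{I_1(R)}I_0(r)\Big),\qquad v^+\to\frac{MI_0(r)}{2\pi RI_1(R)},
\]
locally uniformly on $(0,R]$ and uniformly on $[0,R]$, respectively.
\end{theorem}

\begin{remark}
The statement in \cite{CKW} leaves implicit the words ``nonconstant'' in (i) and ``monotone'' in (iii). It also asserts positivity on $(0,R)$ throughout (\ref{family}), which fails at the largest $\varepsilon$ when $k\ge2$.
\end{remark}

We also prove the two companion results, \cite[Theorems 1.2 and 1.3]{CKW}. A solution is a \emph{Mexican hat} if $v$ first decreases and then increases, and a \emph{volcano} if $v$ first increases and then decreases. The radii $\underline R_0$ and $\bar R_0$ are defined in Section \ref{sec2}.

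\begin{theorem}\label{thm2}
Let $\chi>\chi_2$. Then $\underline R_0<\bar R_0$ and the following statements hold.

(i) For each $R_0\in[\underline R_0,\bar R_0]$ there is exactly one Mexican hat $(u_d,v_d)$ whose minimum lies at $R_0$, and there are no others. It is given by (\ref{block}) on each side of $R_0$, and $u_d$ vanishes precisely on an interval of positive length containing $R_0$.

(ii) There is exactly one volcano $(u_i,v_i)$. It has the form (\ref{volcano}), with support $[\alpha,\beta]$ and $\alpha>0$. There is $\chi_2^*>\chi_2$ such that $\beta=R$, with the maximum at $\bar R_0$, for $\chi\le\chi_2^*$, while $\beta<R$ for $\chi>\chi_2^*$.

(iii) If $\chi<\chi_3$, every non-monotone solution is one of these.
\end{theorem}

The free energy of (\ref{model}) is
\[
\mathcal E(u,v)=\int_{B_0(R)}\Big(\frac{u^2}\chi+|\nabla v|^2+v^2-2uv\Big)d\mathbf x.
\]

\begin{theorem}\label{thm3}
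(i) The solutions (\ref{family}) have energy $\mathcal E(\bar u,\bar v)$. Every compactly supported solution, in particular each ring, Mexican hat and volcano above, has strictly smaller energy.

(ii) As $\chi\to\infty$,
\begin{align*}
\mathcal E(u_d,v_d)|_{R_0=\bar R_0}&=\mathcal E(u^-,v^-)+o(1)=-\frac{M^2\ln\chi}{4\pi}+O(1),\\
\mathcal E(u_d,v_d)|_{R_0=\underline R_0}&=\mathcal E(u^+,v^+)+o(1)=-\frac{M^2I_0(R)}{2\pi RI_1(R)}+o(1).
\end{align*}
\end{theorem}

\subsection{Constant Solution versus Chemotaxis-Driven Patterns}\label{sec13}
For a measurable weight $0\le a(r)\le1$, consider the linear system
\begin{equation}\label{lin}
m'=rp,\qquad rp'=(1-\chi a)m.
\end{equation}

\begin{lemma}\label{linear}
If $(u,v)$ solves (\ref{ss}), then $u$ is Lipschitz with $u'=\chi\one_Pv'$ a.e., and $(m,p)=(rv',v-u)$ solves (\ref{lin}) with $a=\one_P$.
\end{lemma}
\begin{proof}
For $\delta>0$, the function $(u-\delta)_+$ vanishes near every zero of $u$. It is therefore Lipschitz, with derivative $\chi\one_{\{u>\delta\}}v'$. Integrating and letting $\delta\to0$ gives the formula for $u'$, which is the second equation of (\ref{lin}). The first equation is $\Delta v=v-u$.
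\end{proof}

If $(m,p)$ and $(\tilde m,\tilde p)$ solve (\ref{lin}) with weights $a$ and $\tilde a$, then
\begin{equation}\label{W}
\boxed{\ W:=p\tilde m-\tilde pm\quad\text{satisfies}\quad W'=\chi(\tilde a-a)\frac{m\tilde m}r.\ }
\end{equation}

To write down the solutions for the two extreme weights, put $\Phi_0=J_0(\omega r)$, $Z_0=I_0(r)$ and, for $c>0$,
\[
\Phi_c=J_1(\omega c)Y_0(\omega r)-Y_1(\omega c)J_0(\omega r),\qquad Z_c=K_1(c)I_0(r)+I_1(c)K_0(r).
\]
They satisfy $\Delta\Phi_c=-\omega^2\Phi_c$, $\Delta Z_c=Z_c$ and $\Phi_c'(c)=Z_c'(c)=0$, with $\Phi_c(c)>0$ and $Z_c>0$. The solutions of (\ref{lin}) with $m(c)=0$ are the multiples of
\begin{equation}\label{basic}
(r\Phi_c',-\omega^2\Phi_c)\quad\text{if }a\equiv1,\qquad\qquad (rZ_c',Z_c)\quad\text{if }a\equiv0.
\end{equation}
This includes $c=0$, because $rY_1(\omega r)$ and $rK_1(r)$ have nonzero limits there. Besides the differentiation formulas and the expansions at $0$, we use two textbook facts \cite{Watson}. The gaps $j_{1,k+1}-j_{1,k}$ are bounded. On $[0,\infty)$, the function $J_0$ attains its maximum only at $0$ and its minimum only at $j_{1,1}$.

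\begin{lemma}\label{sturm}
Let $(m,p)\in C^0([c,d])$ solve (\ref{lin}), where $0\le c<d$. Suppose that $m(c)=m(d)=0$ and $m\ne0$ in $(c,d)$.

(i) We have $\chi a>1$ on a subset of $(c,d)$ of positive measure.

(ii) For each $e\ge0$, the function $r\Phi_e'$ either has a zero in $(c,d)$ or vanishes at both $c$ and $d$.
\end{lemma}
\begin{proof}
Part (i) follows from $0=[mp]_c^d=\int_c^d\big(rp^2+(1-\chi a)m^2/r\big)dr$, since $p\not\equiv0$.

For (ii), let $(\tilde m,\tilde p)=\pm(r\Phi_e',-\omega^2\Phi_e)$ and suppose that $\tilde m$ has no zero in $(c,d)$. Choose signs so that $m,\tilde m>0$ there; then $p(c)\ge0\ge p(d)$. At both ends $W=p\tilde m$. This holds even if $c=0$, where $m=O(r^2)$ and $\tilde p=O(|\ln r|)$. Thus $W(c)\ge0\ge W(d)$, whereas $W'\ge0$ by (\ref{W}). So $W\equiv0$, and $\tilde m$ is a multiple of $m$.
\end{proof}

A \emph{lap} of a solution is a maximal open interval on which $v'\neq0$. For a nonconstant solution, uniqueness for (\ref{lin}) shows that the zeros of $m$ in $(0,R]$ are simple. Hence $v$ alternately increases and decreases on consecutive laps. By Lemmas \ref{linear} and \ref{sturm}(i), $u$ is monotone in the same direction as $v$ on each lap, and is not constant there.

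\begin{lemma}\label{count}
A nonconstant solution of (\ref{ss}) has a finite number $n\ge1$ of laps, and $\chi\ge\chi_n$. If $u$ is not compactly supported, then $\chi=\chi_n$ and the solution is (\ref{family}) with $k=n$.
\end{lemma}
\begin{proof}
By Lemma \ref{sturm}, $\chi>1$, and for each lap $(c,d)$ the interval $(c,d]$ contains a zero of $J_1(\omega r)$. Hence $n$ is finite and $j_{1,n}\le\omega R$, that is, $\chi\ge\chi_n$.

Since $u$ is monotone on each lap, its zero set either contains an interval or is finite. In the latter case $a=1$ a.e., so $v'$ is a multiple of $J_1(\omega r)$ and $\omega R=j_{1,n}$. Then $v=C+\varepsilon J_0(\omega r)$ and $u=v-\Delta v=C+\chi\varepsilon J_0(\omega r)$. We have $C=\bar u$ because $\int_0^RJ_0(\omega r)r\,dr=RJ_1(\omega R)/\omega=0$. The condition $u\ge0$ is exactly the restriction on $\varepsilon$ in (\ref{family}).
\end{proof}

\subsection{Paper Organization}
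Section \ref{sec2} constructs the rings and completes the proof of Theorem \ref{thm1}. Sections \ref{sec3} and \ref{sec4} prove Theorems \ref{thm2} and \ref{thm3}, and are not needed for the main theorem.

\section{Radially Monotone Solutions}\label{sec2}
Let $\chi>\chi_1$. Apply Lemma \ref{sturm}(ii) to $m=rJ_1(\omega r)$. It shows that $\Phi_R'$ has a zero in each interval $(j_{1,k-1}/\omega,\,j_{1,k}/\omega]$, where $j_{1,0}=0$. We may therefore define
\[
\zeta_0=\underline R_0:=\frac{j_{1,1}}\omega,\qquad \zeta_R=\bar R_0:=\text{the largest zero of $\Phi_R'$ in }(0,R).
\]
Both lie in $(0,R)$, and $\underline R_0<\bar R_0$ if $\chi>\chi_2$. Consecutive zeros of $\Phi_R'$ are $O(1/\omega)$ apart, so
\begin{equation}\label{near}
|\zeta_e-e|=O(1/\omega)\qquad\text{for }e\in\{0,R\}.
\end{equation}

\subsection{Inner and Outer Ring Solutions}
We treat both rings at once. The maximum will lie at $e\in\{0,R\}$ and the minimum at $R_0\in[0,R]\setminus\{e\}$. Write $\Phi=\Phi_e$ and $Z=Z_{R_0}$, and let $\langle s,t\rangle$ be the closed interval with ends $s$ and $t$, in either order.

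The function $\Phi$ has a local maximum at $e$, so it decreases strictly as $r$ moves from $e$ to $\zeta_e$. Its integral against $r\,dr$ over this interval is zero, so $\Phi(e)>0>\Phi(\zeta_e)$. Since $(rZ')'=rZ>0$, the function $Z$ decreases strictly as $r$ moves from $e$ to $R_0$, and $rZ'$ has a nonzero limit at $e$.

The two vectors in (\ref{basic}), formed with $\Phi$ and $Z$, are parallel exactly at the zeros of
\[
D(r):=r\big(\omega^2\Phi Z'+\Phi'Z\big).
\]

\begin{lemma}\label{match}
If $\zeta_e\in\langle e,R_0\rangle$, then $D$ has exactly one zero $\rho$ in $\langle e,\zeta_e\rangle$. It satisfies $\Phi(\rho)<0$, and $\rho=R_0$ only if $R_0=\zeta_e$.
\end{lemma}
\begin{proof}
By (\ref{W}), $D'=\chi r\Phi'Z'>0$ between $e$ and $\zeta_e$. At these two points $D=\omega^2\Phi\cdot rZ'$. If $R_0=\zeta_e$, the zero is $\rho=\zeta_e$. Otherwise the two values have opposite signs, so $\rho$ lies strictly between $e$ and $\zeta_e$, and $\omega^2\Phi=-Z\Phi'/Z'<0$ there.
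\end{proof}

A \emph{block} on $\langle e,R_0\rangle$ is a pair that satisfies the first two lines of (\ref{ss}) on this interval and has the following properties: $v'$ vanishes exactly at the two ends, $v(e)>v(R_0)$, and $u(R_0)=0$. Lemma \ref{linear} is local, so it applies to blocks.

\begin{proposition}\label{prop}
Blocks exist if and only if $\zeta_e\in\langle e,R_0\rangle$. They are then the pairs
\begin{equation}\label{block}
(u,v)=\begin{cases}
A\big(\Phi-\Phi(\rho),\ \Phi/\chi-\Phi(\rho)\big)&\text{on }\langle e,\rho\rangle,\\
(0,\ BZ)&\text{on }\langle\rho,R_0\rangle,
\end{cases}
\qquad A=-\frac{\chi BZ(\rho)}{\omega^2\Phi(\rho)},
\end{equation}
with $B>0$. The mass of (\ref{block}) is $\chi B\kappa/\omega^2$, where
\begin{equation}\label{kappa}
\kappa=2\pi\rho|Z'(\rho)|+\pi|\rho^2-e^2|Z(\rho).
\end{equation}
\end{proposition}
\begin{proof}
Consider a block. Lemma \ref{sturm}(ii) gives $\zeta_e\in\langle e,R_0\rangle$. The density is monotone and not identically zero, so it is positive from $e$ up to some point $\rho$ and zero from there on. On these two pieces, $(m,p)$ is a nonzero multiple of $(r\Phi',-\omega^2\Phi)$ and of $(rZ',Z)$, respectively. Since $m$ has no interior zero, $\rho\in\langle e,\zeta_e\rangle$. Continuity of $(m,p)$ gives $D(\rho)=0$, so $\rho$ is the point in Lemma \ref{match}. Now $u'=\chi\one_Pm/r$, $u(\rho)=0$ and $v=u+p$ give (\ref{block}).

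Conversely, (\ref{block}) has $A>0$ and satisfies the equations on each piece. The choice of $A$ makes $v$ continuous at $\rho$, and $D(\rho)=0$ makes $v'$ continuous. Then $\Delta v=v-u$ gives $v\in C^2$. The sign and monotonicity conditions follow from those of $\Phi$ and $Z$.

For the mass, integrate $\Delta v=v(\rho)-\omega^2u/\chi$ over the disk or annulus where $u>0$.
\end{proof}

The inner and outer rings are the blocks of mass $M$ that fill $[0,R]$:
\begin{equation}\label{rings}
(e,R_0)=(0,R)\ \text{ for }(u^-,v^-),\qquad (e,R_0)=(R,0)\ \text{ for }(u^+,v^+),\qquad B=\frac{\omega^2M}{\chi\kappa}.
\end{equation}
They exist because $\zeta_e\in(0,R)$. These are the formulas of \cite{CKW}, where $\Phi_R(r)=-S_0(R-r;\omega,R)$, $Z_R=T_0(\cdot\,;R)$, and $\rho$ is called $r_1$ or $R-r_2$. The two free boundary equations there are $D(\rho)=0$ written as quotients.

\subsection{Asymptotic Behavior in the Limit of $\chi\to\infty$}
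\begin{proposition}\label{limit}
The rings have the limits stated in Theorem \ref{thm1}(iv).
\end{proposition}
\begin{proof}
By (\ref{near}), $\rho\to e$. Since $u^\pm\ge0$ has mass $M$ and support $\langle e,\rho\rangle$, it converges to $M\delta_e$. Off the support $v^\pm=BZ$, where $Z$ does not depend on $\chi$. By (\ref{kappa}) and (\ref{rings}),
\[
B\to\frac M{2\pi I_1(R)}\quad\text{for }Z=Z_R,\qquad\qquad B\to\frac M{2\pi RI_1(R)}\quad\text{for }Z=I_0.
\]
This gives the limit of $v^-$, and that of $v^+$ on $[0,\rho]$. Finally, $u$ and $v$ both have integral $M$, so $2\pi r|v'|=|\int_{B_0(r)}(v-u)\,d\mathbf x|\le M$. Hence the oscillation of $v^+$ on $[\rho,R]$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{count} gives (i) and the last assertion of (ii). The pairs (\ref{family}) solve (\ref{ss}) by substitution, with $v=u/\chi+(1-1/\chi)\bar u>0$. The possible zeros of $u$ are read off from the extrema of $J_0$.

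For (iii), a nonconstant monotone solution has one lap. Since $\chi>\chi_1$, Lemma \ref{count} shows that $u$ has a zero, and so it vanishes at the end where it is smallest. The solution is thus a block, and Proposition \ref{prop} identifies it as one of the rings. If $\chi<\chi_2$, every nonconstant solution has one lap by Lemma \ref{count}. Part (iv) is Proposition \ref{limit}.
\end{proof}

\section{Radially Non-Monotone Solutions}\label{sec3}
\subsection{The Mexican-Hat Solutions}
As in \cite{CKW}, we glue two monotone pieces.

\begin{proof}[Proof of Theorem \ref{thm2}(i) and (iii)]
Since $\chi>\chi_2$, Lemma \ref{count} shows that a Mexican hat is compactly supported. So $u$ vanishes at its minimum point $R_0$, and the solution consists of blocks on $[0,R_0]$ and $[R_0,R]$. By Proposition \ref{prop}, both blocks exist exactly when $\underline R_0\le R_0\le\bar R_0$. They use the same function $Z=Z_{R_0}$, so they join to form a solution exactly when they have the same $B$. The mass determines $B$.

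For (iii), Lemma \ref{count} allows at most two laps when $\chi<\chi_3$.
\end{proof}

\subsection{The Volcano Solutions}
Let $(u,v)$ be a volcano with $\chi>\chi_2$. Suppose that $u>0$ on some interval $(0,\delta)$. Then $u=u(0)+A(1-J_0(\omega r))$, with $A>0$, for as long as $u$ stays positive, and hence on all of $(0,R]$. This contradicts Lemma \ref{count}. Therefore $P\cap(0,R)=(\alpha,\beta)$ with $0<\alpha<R_0^*<\beta\le R$, where $R_0^*$ is the maximum point. As in Proposition \ref{prop},
\begin{equation}\label{volcano}
(u,v)=\begin{cases}
(0,\ BI_0)&\text{on }[0,\alpha],\\
A\big(\Phi_{R_0^*}-\Phi_{R_0^*}(\alpha),\ \Phi_{R_0^*}/\chi-\Phi_{R_0^*}(\alpha)\big)&\text{on }[\alpha,\beta],\\
(0,\ \tilde BZ_R)&\text{on }(\beta,R],
\end{cases}
\end{equation}
with constants fixed by continuity and the mass. If $\beta=R$, then $R_0^*=\bar R_0$.

Divide $(u,v)$ by $v(\alpha)$, which changes only the mass. Then $u=\chi(v-1)_+$ and
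\begin{equation}\label{ivp}
\Delta v=f(v):=v-\chi(v-1)_+,\qquad v(0)=\gamma,\quad v'(0)=0,
\end{equation}
with $\gamma\in(0,1)$. Conversely, a positive solution of (\ref{ivp}) whose second positive critical point is $R$ gives a volcano. We study this point through the zeros of $\phi=\partial_\gamma v$, following the method of Coffman \cite{Coffman} and Kwong \cite{Kwong}.

Problem (\ref{ivp}) is the Volterra equation $v=\gamma+\int_0^rs\ln(r/s)f(v(s))\,ds$ with $f$ Lipschitz. It has a unique global solution, which is locally Lipschitz in $(\gamma,\chi)$. For $\gamma<1$ the points where $v=1$ are isolated, since $v''=1$ at such a point if $v'=0$. Dominated convergence in the equation for difference quotients then shows that $v$ and $v'$ are $C^1$ in $(r,\gamma,\chi)$, and that
\[
\mathcal L\phi=0,\qquad\text{where}\quad \mathcal L:=\Delta+q,\quad q:=\chi\one_{\{v>1\}}-1.
\]
Moreover $\phi=I_0$ on $[0,\alpha]$, where $\gamma I_0(\alpha)=1$.

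\begin{lemma}\label{time}
For $\chi>1$ and $\gamma\in(0,1]$, the solution of (\ref{ivp}) is positive and has a second positive critical point $\tau$. This point depends continuously on $(\gamma,\chi)$, and $v''(\tau)>0$. If $\gamma<1$, then $\phi(\tau)>0$, $\phi'(\tau)>0$ and $\partial_\gamma\tau<0$.
\end{lemma}
\begin{proof}
Let $\ell=\chi/\omega^2>1$ be the positive zero of $f$. Since $v'^2/2-\int_0^vf$ is nonincreasing and $f>0$ on $(0,\ell)$, we have $v\ge\gamma$. The function $h=\ell-v$ solves $\Delta h+gh=0$, where $g=\omega^2$ if $v\ge1$ and $g=v/(\ell-v)$ if $v<1$. Thus $g\ge q$ and $\inf g>0$.

For a solution of $\Delta y+Qy=0$ with $y(0)>0=y'(0)$, let $\theta_y$ be the polar (Pr\"ufer) angle of $(y,-ry')$. Then
\[
\theta_y'=rQ\cos^2\theta_y+r^{-1}\sin^2\theta_y,\qquad\theta_y(0)=0.
\]
So $\theta_h$ increases strictly to infinity, and $\tau$ is the point where $\theta_h=2\pi$. There $v''=gh>0$, and the continuity of $\tau$ follows.

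Let $\gamma<1$. On $(0,\alpha]$ we have $\theta_\phi<0<\theta_h$. The inequality $\theta_\phi<\theta_h$ persists because $q\le g$, so $\theta_\phi(\tau)<2\pi$.

On the other hand, $w=v'$ satisfies $\mathcal Lw=w/r^2$, so
\[
\big(r(\phi w'-w\phi')\big)'=\phi w/r.
\]
If $\phi$ had no zero in a lap, we could take $\phi,w>0$ there. The bracket would then increase strictly from a nonnegative value to a nonpositive one, which is impossible. Hence $\phi$ has two zeros in $(0,\tau)$. The angle crosses odd multiples of $\pi/2$ only upwards, so $\theta_\phi(\tau)>3\pi/2$.

The two bounds give $\phi(\tau)>0$ and $\phi'(\tau)>0$. Hence $\partial_\gamma\tau=-\phi'(\tau)/v''(\tau)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
For $\gamma=1$ we have $v=\ell-(\ell-1)J_0(\omega r)$, so $\tau=j_{1,2}/\omega<R$. As $\gamma\to0$, we have $\tau>\alpha\to\infty$. By Lemma \ref{time}, the equation $\tau=R$ has exactly one solution $\gamma(\chi)$, and it is $C^1$ in $\chi>\chi_2$. This proves existence and uniqueness.

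Put $N(\chi)=v(R)-1$ along this branch, so that $\beta=R$ if and only if $N\ge0$. The following three facts show that $N$ has a single zero $\chi_2^*$, at which it passes from positive to negative.

\emph{$N>0$ near $\chi_2$.} At $\chi=\chi_2$ we have $\tau>R$ for each fixed $\gamma<1$. By continuity and monotonicity, $\gamma(\chi)\to1$ as $\chi\downarrow\chi_2$. Hence $N\to(\ell-1)(1-J_0(j_{1,2}))>0$.

\emph{$N<0$ for large $\chi$.} If $N\ge0$, then $\Phi_R'$ has only one zero in $(\alpha,R)$, so $R-\alpha=O(1/\omega)$. On this interval, (\ref{lin}) gives $(r^2p^2+\omega^2m^2)'=2rp^2\ge0$. Since $0<p(R)=f(v(R))\le1$, we obtain
\[
\omega\alpha I_1(\alpha)/I_0(\alpha)=\omega m(\alpha)\le R,
\]
which fails for large $\omega$.

\emph{$N'<0$ wherever $N=0$.} Let $\psi=dv/d\chi$ along the branch, so that $\psi(R)=N'$ and $\psi'(R)=0$. We have
\[
\mathcal L\psi=-(v-1)_+,\qquad \mathcal L(rv')=2f(v),\qquad \mathcal L(v-1)=1.
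\]
Hence $\eta=\omega^2\psi-\frac12rv'+v-1$ satisfies $\mathcal L\eta=(1-v)_+$. When $N=0$, this function is supported in $[0,\alpha]$, and $\eta(R)=\omega^2N'$, $\eta'(R)=-R/2$. Green's formula with $\phi$ gives
\[
0<\int_0^\alpha(1-v)I_0\,r\,dr=-\tfrac12R^2\phi(R)-\omega^2R\,\phi'(R)\,N'.
\]
By Lemma \ref{time}, $N'<0$.
\end{proof}

\section{Hierarchy of Free Energies}\label{sec4}
Testing the $v$-equation with $v$ shows that a steady state has energy
\[
\mathcal E=\int_{B_0(R)}u\mu\,d\mathbf x,\qquad\mu:=u/\chi-v.
\]
We split this integral into laps, as in \cite{CKW}, and estimate each lap by Chebyshev's integral inequality.

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) For the constant solution and for (\ref{family}), $\mu\equiv-\omega^2\bar u/\chi$, so $\mathcal E=-\omega^2M^2/(\chi\pi R^2)$.

For any nonconstant solution, Lemma \ref{linear} gives $u'=\chi\one_Pv'$ and $\mu'=-(1-\one_P)v'$. Thus $u$ and $\mu$ are monotone in opposite directions on each lap. Let $\Omega_i$ be the disk or annulus of the $i$-th lap, and let $M_i=\int_{\Omega_i}u=\int_{\Omega_i}v$. The inequalities of Chebyshev and Cauchy--Schwarz give
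\[
\mathcal E\le\sum_i\frac1{|\Omega_i|}\int_{\Omega_i}u\int_{\Omega_i}\mu=-\frac{\omega^2}\chi\sum_i\frac{M_i^2}{|\Omega_i|}\le-\frac{\omega^2M^2}{\chi\pi R^2}.
\]
If $u$ is compactly supported, both $u$ and $\mu$ are nonconstant on some lap, and the first inequality is strict.

(ii) On the support of a block, $\mu=-BZ(\rho)$. Index the blocks of a ring or a Mexican hat by $e$. Proposition \ref{prop} gives
\begin{equation}\label{en}
\mathcal E=-\frac{\omega^2M^2}\chi\cdot\frac{\sum_e\kappa_eZ(\rho_e)}{\big(\sum_e\kappa_e\big)^2},
\end{equation}
which is unchanged when $Z$ is multiplied by a positive constant.

For $R_0=R$ or $R_0=\bar R_0$, take $Z=K_0+\sigma I_0$, where $\sigma\to K_1(R)/I_1(R)$. The equation $D(\rho_0)=0$ reads
\[
J_0(\omega\rho_0)=\frac{J_1(\omega\rho_0)Z(\rho_0)}{\omega Z'(\rho_0)},
\]
and the right side tends to $0$. Since $\omega\rho_0\le j_{1,1}$, it follows that $\omega\rho_0\to j_{0,1}$. Hence $\kappa_0=2\pi+O(1/\omega)$ and $Z(\rho_0)=\ln\omega+C+o(1)$, with the same constant $C$ in both cases. The outer block, if present, has $\rho_R=R_0$, so $Z(\rho_R)=O(1)$ and $\kappa_R=O(1/\omega)$ by (\ref{near}). By (\ref{en}), both energies equal $-\frac{M^2}{2\pi}(\ln\omega+C)+o(1)$.

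For $R_0=0$ or $R_0=\underline R_0$, take $Z=I_0+\sigma K_0$, where $\sigma=O(\omega^{-2})$. Then $Z(\rho_R)\to I_0(R)$ and $\kappa_R\to2\pi RI_1(R)$. The inner block, if present, has $\rho_0=R_0$, so $Z(\rho_0)\to1$ and $\kappa_0\to0$. By (\ref{en}), both energies tend to $-M^2I_0(R)/(2\pi RI_1(R))$.
\end{proof}

\end{document}
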